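\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Optimistic Residual Averaging and the Optimal Complexity\\ of Weak Minty Variational Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song et al.\ showed that one operator call per iteration suffices to solve an $L$-Lipschitz variational inequality in $O(1/\epsilon^2)$ iterations if a weak solution exists, and at a linear rate if a $\sigma$-weak solution exists. Later work relaxed the hypothesis to the \emph{weak Minty} condition with parameter $\rho<1/L$. We determine the dimension-free oracle complexity, in the Euclidean norm, for every $\rho\ge0$. Let $R$ bound the initial distance to the solution. For $\rho L<1$ the complexity is
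\[
\Theta\Big(\frac{L^2R^2}{(1-\rho L)\,\epsilon^2}\Big).
\]
The upper bound is attained on constrained problems by a single-loop, single-call method, \emph{optimistic residual averaging (OptRA)}. It improves the factor $(1-\rho L)^{-3}$ of Alacaoglu, Kim and Wright. The lower bound holds for all randomized algorithms. With a growth parameter $0<\sigma\le L/256$, the same method is again optimal, and the complexity is $\Theta\big(\frac{L}{(1-\rho L)\sigma}\log(1+\sigma LR^2/\epsilon^2)\big)$. For $\rho L\ge1$, exponentially many calls in the dimension are necessary, even for minimax problems. This confirms the conjectured threshold $1/L$.
\end{abstract}

\section{Introduction}

Let $\W\subset\R^d$ be nonempty, closed and convex, and let $F:\W\to\R^d$ be $L$-Lipschitz. The problem VIP$(F,\W)$ asks for a \emph{strong solution}, that is, a point $w^*\in\W$ with
\begin{equation}
\ip{F(w^*)}{w-w^*}\ge0\qquad\forall w\in\W .
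\end{equation}
For $F=(\nabla_xf,-\nabla_yf)$, these are the first-order equilibria of $\min_x\max_yf(x,y)$. The problem is intractable in general. We ask how far monotonicity can be relaxed, and how many evaluations of $F$ the relaxation costs.

\paragraph{Coherent Non-monotone Problems.}
Suppose that $\ip{F(w)}{w-w^*}\ge\sigma\|w-w^*\|^2$ on $\W$. Then $w^*$ is called a \emph{weak} (or Minty) solution if $\sigma=0$, and a \emph{$\sigma$-weak} solution if $\sigma>0$. Dang and Lan \cite{dang} obtained the rate $O(1/\epsilon^2)$ under a condition of the first kind, with two calls per iteration. Song, Zhou, Zhou, Jiang and Ma \cite[Theorem 1]{song} reached this rate with the single-call method OptDE, and proved linear convergence for $\sigma>0$. If polynomial dependence on the dimension is allowed, an ellipsoid method needs only $\mathrm{poly}(d,\log\frac1\epsilon)$ calls \cite{anag}. Our subject is the dimension-free complexity.

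\paragraph{Weak Minty Problems.}
Diakonikolas, Daskalakis and Jordan \cite{ddj} introduced the weaker condition $\ip{F(w)}{w-w^*}\ge-\rho\|F(w)\|^2$ and treated $\rho L<1/8$. Pethick et al.\ \cite{pethick22} treated $\rho L<1/2$, with constraints. Single-call methods were analyzed in \cite{bohm,cai}. Fan, Li and Chen \cite{fan} reached $\rho L\approx0.63$ and conjectured that $1/L$ is the limit for $\rho$; see also the account in \cite{akw}.

Write $\tau:=1-\rho L$. Alacaoglu, Kim and Wright \cite{akw} covered all $\tau>0$ by an inexact proximal point method. With a proximal parameter $\eta\in(\rho,1/L)$, it takes $O(R^2/((\eta-\rho)\epsilon)^2)$ outer steps of $\tilde O(1/(1-\eta L))$ calls each. The total is $\tilde O(\tau^{-3}L^2R^2/\epsilon^2)$. Pethick, Mavrothalassitis and Cevher \cite{pethick25} removed the logarithm in $1/\epsilon$, again with an inner loop, and showed that the range is tight for the relaxed proximal point method. The recent preprint \cite{limits} gives exact convergence ranges for the fixed-step optimistic gradient and extragradient methods without constraints. For stochastic oracles of fixed positive variance, a tight $\Theta(\epsilon^{-4})$ bound is reported in \cite{colombo}.

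To our knowledge, these results leave the following question open. \emph{What is the optimal number of exact operator calls as a function of $\rho$ and $\epsilon$, and can any algorithm be efficient once $\rho L\ge1$?}

\begin{table}[ht]
\centering
\caption{\textbf{Operator calls for an $\epsilon$-accurate solution when $\sigma=0$.} Here $B=L^2R^2/\epsilon^2$, and $O_\rho$ hides a factor depending on $\rho L$.}\label{tb}
\smallskip
\begin{tabular}{|l|c|c|c|c|}
\hline
Result & Range of $\rho L$ & Constraints & Single-call & Calls\\
\hline
OptDE \cite{song} & $0$ & yes & yes & $O(B)$\\
B\"ohm \cite{bohm} & $[0,1/2)$ & no & yes & $O_\rho(B)$\\
Pethick et al.\ \cite{pethick22} & $[0,1/2)$ & yes & no & $O_\rho(B)$\\
Alacaoglu et al.\ \cite{akw} & $[0,1)$ & yes & no & $\tilde O(B/\tau^3)$\\
Pethick et al.\ \cite{pethick25} & $[0,1)$ & yes & no & $O_\rho(B)$\\
\hline
\textbf{Theorem \ref{thm:upper}} & $[0,1)$ & yes & yes & $O(B/\tau)$\\
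\hline
\textbf{Theorem \ref{thm:lower}} & $[0,1)$ & \multicolumn{2}{c|}{all randomized methods} & $\Omega(B/\tau)$\\
\textbf{Theorem \ref{thm:threshold}} & $[1,\infty)$ & \multicolumn{2}{c|}{all randomized methods} & exponential in $d$\\
\hline
\end{tabular}
\end{table}

\paragraph{Contributions of This Paper.}
We answer both parts of the question; see Table \ref{tb}. Theorem \ref{thm:upper} extends both rates of \cite[Theorem 1]{song}, in the Euclidean norm, from $\rho=0$ to all $\rho<1/L$. The method keeps one call and one projection per iteration, and the number of iterations grows only by the factor $1/\tau$. The range of $\rho$ was already known to be attainable. The new point is this factor, which we obtain by averaging the iterates even though $F$ is not monotone.

Theorem \ref{thm:lower} is a matching lower bound in all of $L,R,\epsilon,\rho$ and $\sigma$. Its case $\rho=\sigma=0$ shows that the $O(1/\epsilon^2)$ rate of \cite{dang,song} is optimal. Theorem \ref{thm:threshold} proves the conjectured threshold for the weak Minty condition, including the endpoint $\rho L=1$.

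\section{Technical Assumptions}

\textbf{Notations:} The norm $\|\cdot\|$ is Euclidean, $\Pi$ is the projection onto $\W$, and $N_\W(w)$ is the normal cone of $\W$ at $w$. We write
\[
\G:=\{(w,u): w\in\W,\ u\in F(w)+N_\W(w)\},\qquad A_K(\lambda):=\sum_{k=1}^K(1+\lambda)^k .
\]
Thus $A_K(0)=K$, and $A_K(\lambda)$ grows geometrically if $\lambda>0$.

\begin{definition}[Residual]
For $w\in\W$, let $\res(w):=\min\{\|u\|:(w,u)\in\G\}$. The point $w$ is $\epsilon$-accurate if $\res(w)\le\epsilon$.
\end{definition}

Every $b\in N_\W(w)$ satisfies $\ip{b}{w-v}\ge0$ for $v\in\W$. So the residual controls the restricted strong merit function of \cite{song}:
\begin{equation}\label{eq:merit}
\sup_{v\in\W,\ \|v-w\|\le D}\ip{F(w)}{w-v}\le D\res(w)\qquad\forall D>0 .
\end{equation}
Equality holds when $\W=\R^d$, which is the case in our lower bounds. Hence all our bounds also apply to that merit function.

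\begin{assumption}\label{ass:lip}
$\|F(w)-F(v)\|\le L\|w-v\|$ for all $w,v\in\W$, where $L>0$.
\end{assumption}

\begin{assumption}[Existence of a $(\rho,\sigma)$-weak solution]\label{ass:weak}
For given $\rho,\sigma\ge0$, there is a strong solution $w^*$ such that
\begin{equation}\label{eq:weak}
\ip{u}{w+\rho u-w^*}\ge\sigma\|w+\rho u-w^*\|^2\qquad\forall (w,u)\in\G .
\end{equation}
\end{assumption}

\begin{remark}
For $\sigma=0$, this is the weak Minty condition of \cite{ddj,pethick22,akw}. For $\rho=0$, it is equivalent to $\ip{F(w)}{w-w^*}\ge\sigma\|w-w^*\|^2$ on $\W$, which is the Euclidean form of Assumptions 3 and 4 of \cite{song}. When $2\rho\sigma<1$, it is a way of parametrizing semimonotonicity at a solution \cite{evens}.
\end{remark}

An \emph{algorithm with $K$ calls} knows $\W$, a starting point $w_0\in\W$ and all the parameters. It evaluates $F$ at $K$ points and then returns a point. Each of these points is an arbitrary measurable function of the earlier answers and of a random seed.

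\section{Optimistic Residual Averaging}

\begin{algorithm}[ht]
\caption{Optimistic Residual Averaging (OptRA)}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $w_0\in\W$, $L>0$, $\rho\in[0,1/L)$, $K\ge1$.
\STATE $\tau=1-\rho L$, \ $\eta=(1-\tau/2)/L$, \ $\theta=\tau/32$, \ $z_0=w_0$.
\FOR{$k=1,\dots,K$}
\STATE $w_k=\Pi\big(z_{k-1}-\eta F(w_{k-1})\big)$.
\STATE $u_k=F(w_k)-F(w_{k-1})+(z_{k-1}-w_k)/\eta$.
\IF{$k=1$}
\STATE $z_1=z_0$, \ $\bar w_1=w_1$, \ $\bar u_1=u_1$, \ $C_1=0$.
\ELSE
\STATE $z_k=z_{k-1}-\frac{\theta}{L}\big(u_k-\frac12\bar u_{k-1}\big)$.
\STATE $\bar w_k=(1-\theta)\bar w_{k-1}+\theta w_k$, \quad $\bar u_k=(1-\theta)\bar u_{k-1}+\theta u_k$.
\STATE $C_k=(1-\theta)\big(C_{k-1}+\theta\ip{w_k-\bar w_{k-1}}{\,w_k-\bar w_{k-1}+(u_k-\bar u_{k-1})/L}\big)$.
\ENDIF
\STATE $r_k=C_k+\|\bar u_k\|^2/(4L^2)$.
\ENDFOR
\STATE Choose $\tilde k\in\argmin_{1\le k\le K}r_k$.
\STATE \textbf{return} $\tilde w_K=\Pi\big(\bar w_{\tilde k}-\frac1{4L}F(\bar w_{\tilde k})\big)$.
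\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg} makes $K+2$ calls in total. It does not need $\sigma$, $R$ or $\epsilon$. Steps 4 and 5 produce a pair $(w_k,u_k)\in\G$. Without the term $\bar u_{k-1}$, Steps 4, 5 and 9 form an optimistic gradient method with two step sizes \cite{popov,bohm,cai}. The added term damps the slow part of the motion, in the spirit of the Lookahead schemes analyzed in \cite{pethick23}. The remaining steps maintain moving averages and a computable certificate $r_k$ of their quality.

\begin{theorem}\label{thm:upper}
Let Assumptions \ref{ass:lip} and \ref{ass:weak} hold with $\tau=1-\rho L>0$ and $0\le\sigma\le L$. Put $\lambda=\tau\sigma/(1280L)$. For every $K\ge1$, the output of Algorithm \ref{alg} satisfies
\begin{equation}\label{eq:upper}
\res(\tilde w_K)\le\frac{600\,L\|w_0-w^*\|}{\sqrt{\tau A_K(\lambda)}}\le\frac{600\,L\|w_0-w^*\|}{\sqrt{(1-\rho L)K}} .
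\end{equation}
If $\sigma>0$, then in addition
\begin{equation}\label{eq:dist}
\|\tilde w_K-w^*\|\le\frac2\sigma\res(\tilde w_K),\qquad \|z_K-w^*\|^2\le45(1-\lambda)^{K-1}\|w_0-w^*\|^2 .
\end{equation}
\end{theorem}
\begin{proof}See Section \ref{pf:upper}.\end{proof}

We have not optimized the constants. To see the role of averaging, let $R=\|w_0-w^*\|$. Our energy inequality gives $\sum_k\|u_k\|^2=O(L^2R^2/\tau^2)$, so returning the best query point would yield a factor $\tau^{-2}$. The same inequality gives the better bound $\sum_k\|\bar u_k\|^2=O(L^2R^2/\tau)$. However, the averaged pair $(\bar w_k,\bar u_k)$ need not lie in $\G$.

Now $I+F/L+N_\W$ is monotone for \emph{every} $L$-Lipschitz $F$. For a monotone operator, a covariance bounds how far an average of graph points is from the graph. This is the transportation formula of \cite{bss}, used in \cite{ms} for ergodic rates on monotone problems. Here the covariance is $C_k$, and we show that the weak Minty condition forces $\sum_kC_k=O(R^2/\tau)$.

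\begin{remark}
Suppose that $F$ is defined on $\R^d$ and that $N_\W$ is replaced by any maximally monotone operator $T$. Use $(I+\eta T)^{-1}$ in Step 4 and $(I+\frac1{4L}T)^{-1}$ in Step 16. Then Theorem \ref{thm:upper} holds for the inclusion $0\in F(w)+T(w)$, with the same proof.
\end{remark}

\section{Matching Lower Bounds}

The next theorem shows that the form of \eqref{eq:upper} cannot be improved.

\begin{theorem}\label{thm:lower}
Let $L,R>0$, $0\le\rho<1/L$, $0\le\sigma\le L/256$ and $K\ge0$. Take $\W=\R^d$ and $w_0=0$, with $d$ sufficiently large in terms of these parameters. For every randomized algorithm with $K$ calls, there is an $F$ satisfying Assumptions \ref{ass:lip} and \ref{ass:weak}, with $\|w^*\|=R$, on which the output $\tilde w$ obeys
\begin{equation}\label{eq:lower}
\res(\tilde w)\ge\frac{LR}{8\sqrt{1+\tau A_K(144\,\tau\sigma/L)}}
\end{equation}
with probability at least $1/2$.
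\end{theorem}
\begin{proof}See Section \ref{pf:lower}.\end{proof}

The proof uses zero-chains and random rotations \cite{ws,carmon1}. The residual is bounded below by the cost of a transition along the chain, as in the constructions of \cite{carmon2,hinder} for minimization. The difficulty here is that the Lipschitz constant must be exact, because a relative loss of order $\tau$ already changes the problem class. We therefore build the chain from two-dimensional reflections joined by scalar nonexpansive maps. Without the scalar maps, it is an orthogonal Hessenberg matrix with constant parameters, familiar from orthogonal polynomials on the circle \cite{simon}.

Let $\mathsf N(\epsilon)$ be the least $K$ with the following property. For all $d$, $\W$ and $w_0$, some algorithm with $K$ calls returns an $\epsilon$-accurate point with probability at least $2/3$, whenever Assumptions \ref{ass:lip} and \ref{ass:weak} hold with $\|w_0-w^*\|\le R$.

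\begin{corollary}[Optimal complexity]\label{cor}
Let $0\le\rho<1/L$, $0\le\sigma\le L/256$ and $0<\epsilon\le LR/12$. Up to absolute constants,
\[
\mathsf N(\epsilon)\asymp
\begin{cases}
\dfrac{L^2R^2}{(1-\rho L)\,\epsilon^2}&\text{if }\sigma=0,\\[3mm]
\dfrac{L}{(1-\rho L)\,\sigma}\log\Big(1+\dfrac{\sigma LR^2}{\epsilon^2}\Big)&\text{if }\sigma>0,
\end{cases}
\]
and Algorithm \ref{alg} attains these bounds.
\end{corollary}
\begin{proof}See Section \ref{pf:cor}.\end{proof}

Letting $\rho L\uparrow1$ rules out a dimension-free bound at $\rho L=1$. In fact no bound polynomial in the dimension is possible there, even with minimax structure.

\begin{theorem}\label{thm:threshold}
Let $\rho\ge1/L$, $d\ge1$ and $\epsilon,R>0$. Consider the functions $f\in C^1(\R^d\times\R)$ for which $F=(\nabla_xf,-\partial_yf)$ satisfies Assumptions \ref{ass:lip} and \ref{ass:weak} on $\W=\R^{d+1}$, with $\sigma=0$ and $\|w^*\|\le R$. Suppose that a randomized algorithm evaluates $(f,F)$ at $K$ points and, for each such $f$, returns an $\epsilon$-accurate point with probability at least $1/2$. Then
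\[
K+1\ge\frac12\Big(\frac{LR}{12\epsilon}\Big)^d .
\]
\end{theorem}
\begin{proof}See Section \ref{pf:threshold}.\end{proof}

For comparison, searching a net of at most $(1+2LR/\epsilon)^{d+1}$ points works for any $L$-Lipschitz $F$ with a zero in the ball of radius $R$. So at $\rho L=1$ the weak Minty condition gives almost no advantage over exhaustive search.

\section{Concluding Remarks}

In the Euclidean norm, the cost of the weak Minty relaxation is a factor $\Theta(1/(1-\rho L))$ below the threshold, and it is exponential in the dimension from the threshold on. Three questions are not settled here. First, the theorem of \cite{song} also covers non-Euclidean norms at $\rho=0$, and we do not extend that part. Second, the operators in Theorem \ref{thm:lower} are not derived from minimax problems, so that subclass might allow a milder dependence on $1-\rho L$. Third, we do not determine the dependence on $1-\rho L$ for stochastic oracles.

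\appendix

\section{Convergence Analysis of Optimistic Residual Averaging}\label{sec:A}

Replacing $(F,\rho,\sigma)$ by $(F/L,\rho L,\sigma/L)$ and translating, we may assume $L=1$ and $w^*=0$. Then $(0,0)\in\G$, and
\begin{equation}\label{eq:par}
\tfrac12\le\eta<1,\qquad 1-\eta=\eta-\rho=16\theta,\qquad \theta\le\tfrac1{32},\qquad\sigma\le1 .
\end{equation}
For the analysis we continue the loop beyond $k=K$. Since $F$ is $1$-Lipschitz and $N_\W$ is monotone,
\begin{equation}\label{eq:mono}
\ip{w-w'}{(w+u)-(w'+u')}\ge0\qquad\forall (w,u),(w',u')\in\G .
\end{equation}
The first lemma uses only \eqref{eq:mono}. It shows that $r_k$ is a certificate.

\begin{lemma}\label{lem:cert}
For $k\ge1$, we have $r_k\ge0$ and $\res\big(\Pi(\bar w_k-\frac14F(\bar w_k))\big)\le5\sqrt{r_k}$.
\end{lemma}
\begin{proof}See Section \ref{pf:cert}.\end{proof}

For $k\ge1$, define
\begin{gather*}
e_k=F(w_k)-F(w_{k-1}),\qquad \delta_k=z_k-z_{k-1}-\eta e_k,\\
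x_k=z_k+\bar u_k,\qquad y_k=w_k+\rho u_k,\qquad m_k=w_k+u_k .
\end{gather*}
The energy (for $k\ge1$) and its dissipation (for $k\ge2$) are
\begin{align*}
\Phi_k&=\|z_k\|^2+\|x_k\|^2+\|\delta_k\|^2-2\theta\eta\|u_k\|^2,\\
Q_k&=\|\bar u_{k-1}\|^2+12\|\delta_{k-1}\|^2+30\theta\|u_k\|^2 .
\end{align*}

\begin{lemma}\label{lem:energy}
For $k\ge1$, we have $\Phi_k\ge\frac34\|z_k\|^2$. For $k\ge2$,
\[
\Phi_k\le\Phi_{k-1}-2\theta\sigma\|y_k\|^2-\tfrac23\theta Q_k .
\]
\end{lemma}
\begin{proof}See Section \ref{pf:energy}.\end{proof}

Let $\Av_k$ denote the average over $i=1,\dots,k$ with weight $(1-\theta)^{k-1}$ for $i=1$ and $\theta(1-\theta)^{k-i}$ for $i\ge2$. These weights sum to one, and $\bar w_k=\Av_kw_i$, $\bar u_k=\Av_ku_i$. Put $S_k=\Av_k\|m_i-x_k\|^2$. The last lemma bounds the certificate in terms of the dissipation.

\begin{lemma}\label{lem:cov}
For $k\ge2$,
\begin{align}
S_k&\le(1-\tfrac\theta2)S_{k-1}+2\theta Q_k,\label{eq:S}\\
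\|x_k\|^2&\le\|x_{k-1}\|^2-\theta r_{k-1}+\theta S_{k-1}+\theta Q_k .\label{eq:x}
\end{align}
\end{lemma}
\begin{proof}See Section \ref{pf:cov}.\end{proof}

Theorem \ref{thm:upper} follows from a weighted sum of these inequalities (Section \ref{pf:upper}).

\section{Construction of the Hard Instances}\label{sec:B}

The notation here is independent of Section \ref{sec:A}. Let $L=1$, $0\le\rho<1$, $0<\sigma\le1/256$ and $n\ge1$. Set
\[
p=\frac\tau2,\qquad\beta=1-p,\qquad\alpha=\sqrt{1-\beta^2},\qquad q=64\sigma p,\qquad\zeta=\frac{\beta}{\beta+q}.
\]
Then
\begin{equation}\label{eq:par2}
\beta\ge\tfrac12,\qquad\rho=\beta-p,\qquad\tfrac32p\le\alpha^2=p(1+\beta)\le2p,\qquad\alpha\ge\sqrt3\,p,\qquad q\le\tfrac p4 .
\end{equation}
Let $\Lambda(s)=\max\{0,\min\{s,1-s\}\}$. For $2\le j\le n$, define
\[
\varphi_j(t)=(\beta+q)t+\tfrac p4\,\zeta^{j-1}\Lambda(t/\zeta^{j-1}).
\]
Each $\varphi_j$ is $1$-Lipschitz and vanishes at $0$. Define $X,Y:\R^n\to\R^n$ by
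\begin{align*}
X_j(v)&=v_j-\beta\varphi_{j+1}(v_{j+1})\quad(j<n),&X_n(v)&=\alpha v_n,\\
Y_j(v)&=\varphi_j(v_j)-\beta v_{j-1}\quad(j>1),&Y_1(v)&=\alpha v_1 .
\end{align*}
Back substitution from $j=n$ shows that $X$ is a bijection. With $v^\circ_j=\zeta^{j-1}$, the chain operator and its zero are
\[
G(x)=Y\big(X^{-1}(x-x^*)\big),\qquad x^*=-X(v^\circ).
\]
Finally, let $\epsilon_0=\zeta^{n-1}\sqrt p/4$.

\begin{lemma}\label{lem:chain}
The operator $G$ has the following properties.
\begin{enumerate}
\item[(a)] It is $1$-Lipschitz, and $G(x^*)=0$.
\item[(b)] For $k\ge0$, if $x_j=0$ for all $j>k$, then $G_j(x)=0$ for all $j>k+1$.
\item[(c)] For all $x$, the vector $y=x+\rho G(x)-x^*$ satisfies $\ip{G(x)}{y}\ge\sigma\|y\|^2+\sigma\tau^2\|x-x^*\|^2$.
\item[(d)] If $x_n=0$, then $\|G(x)\|\ge\epsilon_0$.
\item[(e)] $x_n^*\ne0$ and $\|x^*\|^2\le32\epsilon_0^2\big(1+\tau A_{n-1}(144\tau\sigma)\big)$.
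\end{enumerate}
\end{lemma}
\begin{proof}See Section \ref{pf:chain}.\end{proof}

Against randomized algorithms, the operator must ignore very small correlations with undiscovered directions. The spare term in (c) lets us arrange this while keeping $L$, $\rho$ and $\sigma$.

\begin{lemma}\label{lem:hide}
There is $\kappa_0>0$, depending only on $n,\rho,\sigma$, with the following property. For each $d>n$ and each matrix $U=(a_1,\dots,a_n)\in\R^{d\times n}$ with orthonormal columns, there are maps $F,F^{[1]},\dots,F^{[n]}:\R^d\to\R^d$, jointly measurable in $(U,w)$, such that:
\begin{enumerate}
\item[(a)] $F$ satisfies Assumptions \ref{ass:lip} and \ref{ass:weak} with $L=1$ and $w^*=Ux^*$.
\item[(b)] If $|\ip{a_n}{w}|\le\kappa_0\|w\|$, then $\|F(w)\|\ge\frac79\epsilon_0$.
\item[(c)] $F^{[i]}$ depends on $U$ only through $a_1,\dots,a_i$. If $|\ip{a_j}{w}|\le\kappa_0\|w\|$ for all $j\ge i$, then $F(w)=F^{[i]}(w)$.
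\end{enumerate}
\end{lemma}
\begin{proof}See Section \ref{pf:hide}.\end{proof}

\section{Proofs for Section \ref{sec:A}}

We first record some identities. Let $p_k=z_{k-1}-\eta F(w_{k-1})$. Then $w_k=\Pi(p_k)$ and $u_k=F(w_k)+(p_k-w_k)/\eta$, so $(w_k,u_k)\in\G$. Also $\delta_k=p_{k+1}-p_k$, and
\begin{equation}\label{eq:id1}
w_k+\eta u_k=z_{k-1}+\eta e_k=z_k-\delta_k,\qquad z_{k-1}=y_k+16\theta u_k-\eta e_k .
\end{equation}
Now let $k\ge2$. Steps 9 and 10 give
\begin{equation}\label{eq:id2}
x_k=x_{k-1}-\tfrac\theta2\bar u_{k-1}.
\end{equation}
Put $b_k=(p_k-w_k)-(p_{k-1}-w_{k-1})$. Firm nonexpansiveness of $\Pi$ says that $\|w_k-w_{k-1}\|^2+\|b_k\|^2\le\|\delta_{k-1}\|^2$. Hence
\begin{equation}\label{eq:firm}
u_k-u_{k-1}=e_k+b_k/\eta,\qquad\|e_k\|^2+\|b_k\|^2\le\|\delta_{k-1}\|^2 .
\end{equation}
By the Cauchy--Schwarz inequality and $\theta\le1/32$,
\begin{equation}\label{eq:Q}
\big(\|\bar u_{k-1}\|+\|e_k\|+16\theta\|u_k\|\big)^2\le\Big(1+\frac1{12}+\frac{256\,\theta}{30}\Big)Q_k\le\frac32Q_k .
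\end{equation}

\subsection{Proof of Lemma \ref{lem:cert}}\label{pf:cert}
Let $\bar m_k=\bar w_k+\bar u_k$. Step 11 is the update of a covariance when a new point receives weight $\theta$. By induction,
\begin{equation}\label{eq:C}
C_k=\Av_k\ip{w_i-\bar w_k}{m_i-\bar m_k}.
\end{equation}
Let $\hat w=\Pi(\bar w_k-\frac14F(\bar w_k))$, $h=\hat w-\bar w_k$ and $\hat u=F(\hat w)-F(\bar w_k)-4h$. Then $(\hat w,\hat u)\in\G$, $\ip{h}{\hat u}\le-3\|h\|^2$ and $\|\hat u\|\le5\|h\|$. Apply \eqref{eq:mono} to $(\hat w,\hat u)$ and $(w_i,u_i)$, and average over $i$. By \eqref{eq:C},
\[
0\le\ip{h}{h+\hat u-\bar u_k}+C_k\le-2\|h\|^2+\|h\|\|\bar u_k\|+C_k\le-\|h\|^2+r_k .
\]
Thus $r_k\ge0$ and $\res(\hat w)\le\|\hat u\|\le5\sqrt{r_k}$.\qed

\subsection{Proof of Lemma \ref{lem:energy}}\label{pf:energy}
Since $2\eta=1+\rho$,
\[
\|w_k+\eta u_k\|^2=\ip{w_k}{m_k}+\rho\ip{u_k}{y_k}+(\eta^2-\rho^2)\|u_k\|^2 .
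\]
The first term is nonnegative by \eqref{eq:mono} with $(w',u')=(0,0)$, and the second by \eqref{eq:weak}. Also $\eta^2-\rho^2\ge16\theta\eta$. So \eqref{eq:id1} gives
\[
2\theta\eta\|u_k\|^2\le\tfrac18\|z_k-\delta_k\|^2\le\tfrac14\big(\|z_k\|^2+\|\delta_k\|^2\big),
\]
which proves the first claim.

Let $k\ge2$. Abbreviate $u=u_k$, $\bar u=\bar u_{k-1}$, $e=e_k$, $b=b_k$ and $g=u-\bar u/2$. Then $z_k=z_{k-1}-\theta g$ and $\delta_k=-\theta g-\eta e$. Using \eqref{eq:id2} and \eqref{eq:firm}, we expand
\begin{align*}
\|z_k\|^2-\|z_{k-1}\|^2&=-2\theta\ip{u}{z_{k-1}}+\theta\ip{\bar u}{z_{k-1}}+\theta^2\|g\|^2,\\
\|x_k\|^2-\|x_{k-1}\|^2&=-\theta\ip{\bar u}{z_{k-1}}-\theta(1-\tfrac\theta4)\|\bar u\|^2,\\
\|\delta_k\|^2&=\eta^2\|e\|^2+2\theta\eta\ip ue-\theta\eta\ip{\bar u}{e}+\theta^2\|g\|^2,\\
-2\theta\eta\big(\|u_k\|^2-\|u_{k-1}\|^2\big)&=-4\theta\eta\ip ue-4\theta\ip ub+2\theta\eta\|e+b/\eta\|^2 .
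\end{align*}
By \eqref{eq:id1} and \eqref{eq:weak},
\[
-2\theta\ip{u}{z_{k-1}}\le-2\theta\sigma\|y_k\|^2-32\theta^2\|u\|^2+2\theta\eta\ip ue .
\]
In the sum, the terms in $\ip ue$ and in $\ip{\bar u}{z_{k-1}}$ cancel. For the other terms, Young's inequality and \eqref{eq:par} give
\begin{align*}
2\theta^2\|g\|^2&\le4\theta^2\|u\|^2+\theta^2\|\bar u\|^2,&
-\theta\eta\ip{\bar u}{e}&\le\tfrac\theta4\|\bar u\|^2+\theta\|e\|^2,\\
-4\theta\ip ub&\le8\theta^2\|u\|^2+\tfrac12\|b\|^2,&
2\theta\eta\|e+b/\eta\|^2&\le4\theta\|e\|^2+8\theta\|b\|^2 .
\end{align*}
Therefore
\begin{align*}
\Phi_k-\Phi_{k-1}\le{}&-2\theta\sigma\|y_k\|^2-20\theta^2\|u\|^2-\theta\big(\tfrac34-\tfrac54\theta\big)\|\bar u\|^2\\
&+(\eta^2+5\theta)\|e\|^2+(\tfrac12+8\theta)\|b\|^2-\|\delta_{k-1}\|^2 .
\end{align*}
Both $\eta^2+5\theta$ and $\frac12+8\theta$ are at most $1-8\theta$. By \eqref{eq:firm}, the second line is at most $-8\theta\|\delta_{k-1}\|^2$. Since $\frac34-\frac54\theta\ge\frac23$, the second claim follows.\qed

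\subsection{Proof of Lemma \ref{lem:cov}}\label{pf:cov}
Write $\bar u=\bar u_{k-1}$ and $x=x_{k-1}$. By \eqref{eq:id2} and Young's inequality,
\[
\|m_i-x_k\|^2\le(1+\tfrac\theta2)\big(\|m_i-x\|^2+\tfrac\theta2\|\bar u\|^2\big).
\]
By \eqref{eq:id1} and \eqref{eq:id2}, $m_k-x_k=\eta e_k+16\theta u_k-(1-\frac\theta2)\bar u$. So \eqref{eq:Q} gives $\|m_k-x_k\|^2\le\frac32Q_k$. Since $(1-\theta)(1+\frac\theta2)\le1-\frac\theta2$,
\[
S_k=(1-\theta)\Av_{k-1}\|m_i-x_k\|^2+\theta\|m_k-x_k\|^2\le(1-\tfrac\theta2)S_{k-1}+\tfrac\theta2\|\bar u\|^2+\tfrac32\theta Q_k .
\]
As $\|\bar u\|^2\le Q_k$, this proves \eqref{eq:S}.

For \eqref{eq:x}, we estimate $\Psi:=\Av_{k-1}\ip{w_i-x}{m_i-x}$ in two ways. By \eqref{eq:C},
\[
\Psi=C_{k-1}+\ip{\bar w_{k-1}-x}{\bar w_{k-1}-x+\bar u}\ge C_{k-1}-\tfrac14\|\bar u\|^2=r_{k-1}-\tfrac12\|\bar u\|^2 .
\]
By \eqref{eq:weak}, $\ip{u_i}{m_i}=\ip{u_i}{y_i}+\tau\|u_i\|^2\ge0$. Substituting $w_i=m_i-u_i$ gives
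\[
\Psi=S_{k-1}-\Av_{k-1}\ip{u_i}{m_i}+\ip{\bar u}{x}\le S_{k-1}+\ip{\bar u}{x}.
\]
Combining the two estimates with \eqref{eq:id2},
\[
\|x_k\|^2-\|x\|^2=-\theta\ip{\bar u}{x}+\tfrac{\theta^2}4\|\bar u\|^2\le-\theta r_{k-1}+\theta S_{k-1}+\theta\big(\tfrac12+\tfrac\theta4\big)\|\bar u\|^2 .
\]
This implies \eqref{eq:x}.\qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{pf:upper}
Let $\En_k=12\Phi_k+3S_k+\|x_k\|^2$. By Lemma \ref{lem:energy}, $\En_k\ge9\|z_k\|^2$. For $k\ge2$, Lemmas \ref{lem:energy} and \ref{lem:cov} give
\begin{equation}\label{eq:E1}
\En_k+\theta r_{k-1}\le\En_{k-1}-\theta\big(24\sigma\|y_k\|^2+Q_k+\tfrac12S_{k-1}\big).
\end{equation}
By \eqref{eq:id1} and \eqref{eq:Q}, both $\|z_{k-1}\|^2$ and $\|x_{k-1}\|^2$ are at most
\[
\Big(\|y_k\|+\sqrt{\tfrac32Q_k}\Big)^2\le\tfrac{37}{24}\big(24\|y_k\|^2+Q_k\big).
\]
Since $25\cdot\frac{37}{24}+1<40$, it follows that
\[
\En_{k-1}\le12\|z_{k-1}\|^2+13\|x_{k-1}\|^2+Q_k+3S_{k-1}\le40\big(24\|y_k\|^2+Q_k+\tfrac12S_{k-1}\big).
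\]
Recall that $\sigma\le1$ and $\lambda=\theta\sigma/40$. Thus \eqref{eq:E1} yields
\begin{equation}\label{eq:E2}
\En_k+\theta r_{k-1}\le(1-\lambda)\En_{k-1}.
\end{equation}
Multiply by $(1+\lambda)^{k-1}$, use $(1+\lambda)(1-\lambda)\le1$, and sum over $k=2,\dots,K+1$. We obtain
\begin{equation}\label{eq:E3}
\theta A_K(\lambda)\,r_{\tilde k}\le\theta\sum_{k=1}^K(1+\lambda)^kr_k\le\En_1 .
\end{equation}

It remains to bound $\En_1$. Let $R=\|w_0\|$ and $h=\eta(F(w_0)-F(0))$, so that $\|h\|\le R$. We have $\Pi(-\eta F(0))=0$, and $2\Pi-I$ is nonexpansive. Hence $\|2w_1-(w_0-h)\|\le\|w_0-h\|$, and
\[
2\|w_1-w_0\|\le\|w_0-h\|+\|w_0+h\|\le2\sqrt2R .
\]
Consequently $\|u_1\|\le3\sqrt2R$, $\|\delta_1\|^2\le2R^2$ and $S_1=\|w_1-w_0\|^2\le2R^2$. So
\[
\En_1\le\big(12+13(1+3\sqrt2)^2+24+6\big)R^2\le400R^2 .
\]
Lemma \ref{lem:cert} and \eqref{eq:E3} give $\res(\tilde w_K)^2\le25\cdot400\cdot32\,R^2/(\tau A_K(\lambda))$, which implies \eqref{eq:upper}.

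If $\sigma>0$, then \eqref{eq:weak} gives $\|w+\rho u\|\le\|u\|/\sigma$ on $\G$. So $\|w\|\le(\rho+1/\sigma)\|u\|\le2\|u\|/\sigma$, which is the first part of \eqref{eq:dist}. The second part follows from \eqref{eq:E2}, because $9\|z_K\|^2\le\En_K\le(1-\lambda)^{K-1}\En_1$.\qed

\section{Proofs for Section \ref{sec:B} and the Lower Bounds}

\subsection{Proof of Lemma \ref{lem:chain}}\label{pf:chain}
Throughout, $v=X^{-1}(x-x^*)$. We write $X=X(v)=x-x^*$ and $Y=Y(v)=G(x)$. The definitions give
\begin{equation}\label{eq:XY}
X_j=\alpha^2v_j-\beta Y_{j+1}\qquad(j<n).
\end{equation}

\emph{(a)} Since $X(0)=Y(0)=0$, we have $G(x^*)=0$. Let $\Delta$ denote the difference of a quantity at two values of $v$. For $j<n$,
\[
(\Delta X_j)^2-(\Delta Y_{j+1})^2=\alpha^2\big((\Delta v_j)^2-(\Delta\varphi_{j+1})^2\big).
\]
Also $(\Delta X_n)^2-(\Delta Y_1)^2=\alpha^2((\Delta v_n)^2-(\Delta v_1)^2)$. Summing,
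\[
\|\Delta X\|^2-\|\Delta Y\|^2=\alpha^2\sum_{j=2}^n\big((\Delta v_j)^2-(\Delta\varphi_j)^2\big)\ge0 .
\]

\emph{(b)} For $j>k$ we have $X_j(v)=X_j(v^\circ)$. Back substitution gives $v_j=\zeta^{j-1}$ for these $j$. Since $\Lambda(1)=0$, we get $Y_j=(\beta+q)\zeta^{j-1}-\beta\zeta^{j-2}=0$ for $j>k+1$.

\emph{(c)} Let $j\ge2$. Because $0\le\Lambda(s)/s\le1$ for $s\ne0$, we can write
\[
Y_j=c_jv_j+\beta(v_j-v_{j-1})\qquad\text{with }q\le c_j\le p/2 .
\]
Then $Y_jv_j=c_jv_j^2+\frac\beta2(v_j-v_{j-1})^2+\frac\beta2(v_j^2-v_{j-1}^2)$. The Cauchy--Schwarz inequality and $p(p+2\beta)=\alpha^2$ give
\[
pY_j^2\le\alpha^2\Big(\frac{c_j^2v_j^2}{p}+\frac\beta2(v_j-v_{j-1})^2\Big).
\]
Since $c_j(1-c_j/p)\ge q/2$, we obtain
\[
\alpha^2Y_jv_j-pY_j^2\ge\tfrac12\alpha^2q\,v_j^2+\tfrac12\alpha^2\beta\,(v_j^2-v_{j-1}^2).
\]
For $j=1$, the left side equals $\alpha^2(\alpha-p)v_1^2$, which is at least $\frac12\alpha^2qv_1^2$ by \eqref{eq:par2}. Introduce the auxiliary number $Y_{n+1}:=-\alpha v_n$, which is not a coordinate of $Y$. Summing over $j$ gives
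\begin{equation}\label{eq:sum}
\alpha^2\ip Yv-p\|Y\|^2\ge\tfrac12\alpha^2q\|v\|^2+\tfrac\beta2\big(Y_{n+1}^2-Y_1^2\big).
\end{equation}
By \eqref{eq:XY} and $\rho=\beta-p$, the vector $y=X+\rho Y$ has coordinates
\begin{equation}\label{eq:y}
y_j=\alpha^2v_j-pY_j+\beta(Y_j-Y_{j+1})+\mathbf 1_{\{j=n\}}(\alpha-p)Y_{n+1}.
\end{equation}
Let $T=\big(\sum_{j=1}^n(Y_j-Y_{j+1})^2\big)^{1/2}$. We have
\[
\sum_{j=1}^nY_j(Y_j-Y_{j+1})=\tfrac12\big(T^2+Y_1^2-Y_{n+1}^2\big),\qquad Y_nY_{n+1}\ge-\tfrac14T^2 .
\]
Using \eqref{eq:sum}, \eqref{eq:y} and $0\le\alpha-p\le\beta$,
\[
\ip Yy\ge\tfrac12\alpha^2q\|v\|^2+\tfrac\beta2T^2+(\alpha-p)Y_nY_{n+1}\ge48\sigma p^2\|v\|^2+\tfrac\beta4T^2 .
\]
Next, $\|Y\|\le\|X\|\le2\|v\|$. For $j=n$, the first and last terms of \eqref{eq:y} add up to $\alpha pv_n$. Hence $\|y\|\le4p\|v\|+\beta T$, and
\[
\sigma\|y\|^2\le32\sigma p^2\|v\|^2+2\sigma\beta^2T^2\le32\sigma p^2\|v\|^2+\tfrac\beta4T^2 .
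\]
Subtracting gives $\ip Yy-\sigma\|y\|^2\ge16\sigma p^2\|v\|^2\ge\sigma\tau^2\|X\|^2$.

\emph{(d)} Put $s_0=0$ and $s_j=v_j/\zeta^{j-1}$. If $x_n=0$, then $s_n=1$. We claim that
\begin{equation}\label{eq:front}
(Y_j/\zeta^{j-1})^2\ge\frac p4\int_{s_{j-1}}^{s_j}\Lambda(s)\,ds\qquad(1\le j\le n).
\end{equation}
Let $h=s_j-s_{j-1}$. If $h\le0$, the right side is nonpositive, so assume $h>0$. For $j=1$, the left side is $\alpha^2h^2$ and the integral is at most $h^2/2$. For $j\ge2$, we have $Y_j/\zeta^{j-1}=(\beta+q)h+\frac p4\Lambda(s_j)$, whose square is at least $\frac14h^2+\frac p4h\Lambda(s_j)$. The integral is at most $h\Lambda(s_j)+h^2/2$, since $\Lambda$ is $1$-Lipschitz. This proves \eqref{eq:front}. Summing over $j$,
\[
\|Y\|^2\ge\zeta^{2(n-1)}\,\frac p4\int_0^1\Lambda(s)\,ds=\epsilon_0^2 .
\]

\emph{(e)} We have $x_n^*=-\alpha\zeta^{n-1}\neq0$. By (b) with $k=0$ and \eqref{eq:XY}, $x_j^*=-\alpha^2\zeta^{j-1}$ for $j<n$. Therefore
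\[
\frac{\|x^*\|^2}{\epsilon_0^2}=\frac{16}p\Big(\alpha^2+\alpha^4\sum_{i=1}^{n-1}\zeta^{-2i}\Big)\le32\Big(1+\tau\sum_{i=1}^{n-1}\zeta^{-2i}\Big).
\]
Finally, $2q=64\tau\sigma\le\frac14$, so $\zeta^{-2}\le(1+2q)^2\le1+144\tau\sigma$.\qed

\subsection{Proof of Lemma \ref{lem:hide}}\label{pf:hide}
Set
\[
c=\sigma\tau^2,\qquad M=1+\frac{4\|x^*\|}{|x_n^*|},\qquad\kappa=\frac{c}{96nM},\qquad\kappa_0=\kappa e^{-1/\kappa}.
\]
For $w\in\R^d$, write $x=U^\top w$ and $\ell=\|w-w^*\|$. Let $x_{\le k}$ be $x$ with the coordinates after the $k$th set to zero. Let $P_i$ project onto the orthogonal complement of $a_1,\dots,a_{\min\{i,n\}}$.

\emph{Construction.} For $0\le k\le n$, define
\[
H_k(w)=UG(x_{\le k})+P_{k+1}w,\qquad H=H_n .
\]
By Lemma \ref{lem:chain}(b), the two summands take values in orthogonal subspaces, and $H_k$ involves only the $a_j$ with $j\le k+1$. The summands also depend on orthogonal components of $w$. So each $H_k$ is $1$-Lipschitz. For $k<n$, let $\mu_k(w)=\max_{j>k}|x_j|$. Then
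\begin{equation}\label{eq:Hk}
\|H_k(w)-H_{k+1}(w)\|\le2\mu_k(w).
\end{equation}
Let $\chi(s)$ equal $1$ on $[0,\kappa_0]$, $\kappa\log(\kappa/s)$ on $[\kappa_0,\kappa]$, and $0$ on $[\kappa,\infty)$. For $0\le k<n$, put $\chi_k(w)=\chi(\mu_k(w)/\|w\|)$, with $\chi_k(0)=1$. Put also $\chi_{-1}=0$ and $\chi_n=1$. Define
\begin{equation}\label{eq:F}
\tilde H=\sum_{k=0}^n(\chi_k-\chi_{k-1})H_k=H+\sum_{k=0}^{n-1}\chi_k(H_k-H_{k+1}),\qquad F=\frac{\tilde H}{1+4n\kappa}.
\end{equation}
The first sum is a convex combination, because $\chi_k$ is nondecreasing in $k$.

\emph{Lipschitz constant.} By \eqref{eq:Hk}, $\|\tilde H(w)-H(w)\|\le2n\kappa\|w\|$. Thus $\tilde H$ is continuous at $0$, and it is locally Lipschitz elsewhere. The function $\chi$ is $\kappa$-Lipschitz in $\log s$. Hence, almost everywhere,
\[
\mu_k\|\nabla\chi_k\|\le\kappa(1+\mu_k/\|w\|)\le2\kappa .
\]
Almost everywhere, the Jacobian of $\tilde H$ is
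\[
\sum_{k=0}^n(\chi_k-\chi_{k-1})\,\mathrm DH_k+\sum_{k=0}^{n-1}(H_k-H_{k+1})\nabla\chi_k^\top .
\]
Its norm is at most $1+4n\kappa$. So $F$ is $1$-Lipschitz.

\emph{Distance from $H$.} Suppose that $|x_n|\le\kappa\|w\|$. Then
\[
|x_n^*|\le\ell+\kappa(\ell+\|x^*\|)\le2\ell+|x_n^*|/2 .
\]
So $|x_n^*|\le4\ell$, and $\|w\|\le\ell+\|x^*\|\le M\ell$. If instead $|x_n|>\kappa\|w\|$, then $\tilde H(w)=H(w)$. Since $H(w^*)=0$, we also have $\|H(w)\|\le\ell$. In both cases,
\begin{equation}\label{eq:pert}
\|F(w)-H(w)\|\le(2nM+4n)\kappa\ell\le c\ell/16 .
\end{equation}
In particular $F(w^*)=0$, and so $\|F(w)\|\le\ell$.

\emph{(a)} Fix $w$, and let $\Gamma(g)=\ip{g}{w+\rho g-w^*}-\sigma\|w+\rho g-w^*\|^2$. We claim that $\Gamma(H(w))\ge c\ell^2$. On the range of $U$, this is Lemma \ref{lem:chain}(c). On its orthogonal complement $H$ is the identity, and $(1+\rho)-\sigma(1+\rho)^2\ge1-4\sigma\ge c$. Adding the two components proves the claim. On the ball $\|g\|\le\ell$, we have $\|\nabla\Gamma\|\le3\ell+4\sigma\ell\le4\ell$. So \eqref{eq:pert} gives $\Gamma(F(w))\ge c\ell^2-c\ell^2/4\ge0$.

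\emph{(b)} From $c\ell^2\le\Gamma(H(w))\le2\ell\|H(w)\|$, we get $c\ell/16\le\|H(w)\|/8$. If $|x_n|\le\kappa_0\|w\|$, then $|x_n|\le\kappa M\ell\le\|H(w)\|/8$. By Lemma \ref{lem:chain}(a) and (d),
\[
\|H(w)\|\ge\|G(x)\|\ge\epsilon_0-|x_n| .
\]
Thus $\|H(w)\|\ge\frac89\epsilon_0$, and \eqref{eq:pert} gives $\|F(w)\|\ge\frac78\|H(w)\|\ge\frac79\epsilon_0$.

\emph{(c)} Define $F^{[i]}$ by \eqref{eq:F}, with $\mu_k$ replaced by $\max_{k<j<i}|x_j|$ and an empty maximum read as $0$. Then $\chi_k=1$ for $k\ge i-1$, so only $H_0,\dots,H_{i-1}$ occur in the convex combination. Hence $F^{[i]}$ involves only $a_1,\dots,a_i$. If $|x_j|\le\kappa_0\|w\|$ for all $j\ge i$, the replacement changes no $\chi_k(w)$, because $\chi$ is constant on $[0,\kappa_0]$.\qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{pf:lower}
First let $\sigma>0$, and take $n=K+1$. For $s>0$, the scaling $F\mapsto LsF(\cdot/s)$ changes the parameters $(1,\rho,\sigma,R)$ into $(L,\rho/L,\sigma L,sR)$. So we may assume $L=1$ and $R=\|x^*\|$. Let $d\ge n+2n^2/\kappa_0^2$. Draw $U$ uniformly among matrices with orthonormal columns, independently of the algorithm's seed.

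Consider the run in which the $i$th call is answered by $F^{[i]}$. Denote its query points by $w^1,\dots,w^K$ and its output by $w^n$. By Lemma \ref{lem:hide}(c), $w^i$ is a function of the seed and of $a_1,\dots,a_{i-1}$. Given these, each $a_j$ with $j\ge i$ is uniform on the unit sphere of a subspace of dimension $d-i+1$. The conditional mean of $\ip{a_j}{w^i}^2$ is thus at most $\|w^i\|^2/(d-n)$. Markov's inequality gives
\[
\Pr\big(|\ip{a_j}{w^i}|>\kappa_0\|w^i\|\big)\le\frac1{\kappa_0^2(d-n)}\le\frac1{2n^2}\qquad(1\le i\le j\le n).
\]
With probability at least $1/2$, none of these events occurs. In that case, Lemma \ref{lem:hide}(c) and induction on $i$ show that this run coincides with the run on $F$. Lemmas \ref{lem:hide}(b) and \ref{lem:chain}(e) then give
\[
\|F(w^n)\|\ge\frac{7}{9\sqrt{32}}\cdot\frac{R}{\sqrt{1+\tau A_K(144\tau\sigma)}} .
\]
By Fubini's theorem, some fixed $U$ has this property with probability at least $1/2$ over the seed. Since $7/(9\sqrt{32})>1/8$, we obtain \eqref{eq:lower}.

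For $\sigma=0$, use the instance built with a small $\sigma'>0$. It also satisfies Assumption \ref{ass:weak} with $\sigma=0$. The inequality between the constants is strict and $A_K$ is continuous, so \eqref{eq:lower} holds once $\sigma'$ is small enough in terms of $K$.\qed

\subsection{Proof of Corollary \ref{cor}}\label{pf:cor}
Let $B=L^2R^2/\epsilon^2\ge144$ and $s=\sigma/L$. By Theorem \ref{thm:upper}, $K+2$ calls suffice if $\tau A_K(\tau s/1280)\ge600^2B$. By Theorem \ref{thm:lower}, success with $K$ calls requires $1+\tau A_K(144\tau s)\ge B/64$, and hence $\tau A_K(144\tau s)\ge B/128$. This settles the case $s=0$.

For $0<\lambda\le1$, summing the geometric series gives
\[
(e^{\lambda K/2}-1)/\lambda\le A_K(\lambda)\le2(e^{\lambda K}-1)/\lambda .
\]
So for $s>0$,
\[
\frac{\log(1+sB/2)}{144\,\tau s}\le\mathsf N(\epsilon)\le3+\frac{2560\log(1+282\,sB)}{\tau s}.
\]
We have $\log(1+at)\le a\log(1+t)$ for $a\ge1$ and $t\ge0$. In particular $\log(1+sB)/(\tau s)\ge\log2$. Hence both sides are within absolute constant factors of $\log(1+sB)/(\tau s)$.\qed

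\subsection{Proof of Theorem \ref{thm:threshold}}\label{pf:threshold}
For $\sigma=0$, condition \eqref{eq:weak} weakens as $\rho$ grows, so it suffices to treat $\rho=1/L$. We first build instances with $L=\rho=1$. Define
\[
\phi(r)=\frac25\int_0^r\max\{0,\min\{t,2-t\}\}\,dt,\qquad h(y)=\int_0^y\max\{0,1-|t|\}\,dt .
\]
Then $\phi(r)=r^2/5$ on $[0,1]$, and $\phi(r)=2/5$ for $r\ge2$. For $r\ge1$ we have $r\phi'(r)\le\frac25\le2\phi(r)$. Thus, for all $r\ge0$,
\begin{equation}\label{eq:phi}
0\le r\phi'(r)\le2\phi(r),\qquad\phi'(r)^2\le\tfrac25r\phi'(r)\le\tfrac45\phi(r).
\end{equation}
The function $h$ has the sign of $y$, and $|h(y)|\le\min\{|y|,\frac12\}$. For $a\in\R^d$, let $r=\|x-a\|$, $\psi(x)=\phi(r)$ and
\[
f_a(x,y)=\tfrac12y|y|+h(y)\psi(x).
\]
The associated operator is $F_a=(h(y)\nabla\psi(x),-g)$, where
\[
g=|y|+\max\{0,1-|y|\}\,\psi(x)\ge\max\{|y|,\psi(x)\}.
\]
It vanishes at $w^*=(a,0)$.

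\emph{Lipschitz constant.} The gradient of $f_a$ is locally Lipschitz, and $\|\nabla^2\psi\|\le\frac25$ almost everywhere. For $|y|>1$, the Hessian of $f_a$ is block diagonal with blocks $h\nabla^2\psi$ and $\pm1$. For $0<|y|<1$, we have $\partial_y^2f_a=\pm(1-\psi)$. By \eqref{eq:phi}, the Hessian form at $(\xi,t)\in\R^d\times\R$ then has absolute value at most
\[
\tfrac15\|\xi\|^2+2\sqrt{\tfrac45\psi}\,\|\xi\||t|+(1-\psi)t^2\le\|\xi\|^2+t^2 .
\]
So the Hessian, which is symmetric, has norm at most $1$ almost everywhere. Hence $F_a$ is $1$-Lipschitz.

\emph{Weak Minty condition.} At $w=(x,y)$,
\[
\ip{F_a(w)}{w-w^*}+\|F_a(w)\|^2\ge h(y)\,r\phi'(r)+g(g-y).
\]
If $y\ge0$, both terms on the right are nonnegative. If $y<0$, then \eqref{eq:phi} gives $g(g-y)\ge2|y|g\ge2|y|\phi(r)\ge|h(y)|\,r\phi'(r)$. So \eqref{eq:weak} holds with $\rho=1$ and $\sigma=0$.

\emph{Counting.} Outside the open cylinder $\|x-a\|<2$, the pair $(f_a,F_a)$ agrees with a pair $(f_\infty,F_\infty)$ that does not depend on $a$, and $\|F_a\|\ge2/5$. Rescale by $f\mapsto Ls^2f(\cdot/s)$ with $s=3\epsilon/L$. The cylinder now has radius $2s$, and outside it the residual is at least $\frac25Ls>\epsilon$.

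Take the centers from a maximal $4s$-separated subset of the ball of radius $R$ in $\R^d$. Comparing volumes, this set has $N\ge(R/(4s))^d=(LR/(12\epsilon))^d$ points. The corresponding cylinders are disjoint. Fix the seed and run the algorithm on $(f_\infty,F_\infty)$. Its queries and its output meet at most $K+1$ cylinders. For every other center, the true run is the same and its output is not $\epsilon$-accurate. Averaging over the seed and a uniformly random center gives $\frac12\le(K+1)/N$.\qed

\end{document}
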